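\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\mathrm{id}}

\title{Internal waves with ergodic classical dynamics: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Colin de Verdi\`ere--Li that periodically forced internal waves in a 2D aquarium have bounded energy when the chess billiard has Diophantine rotation number, together with the accompanying spectral statements. The earlier proofs quote the Herman--Yoccoz theorem. Here the only input from dynamics is Denjoy's theory. Smoothness of the conjugacy is obtained from a finite difference estimate, with no bootstrap, and the stationary problem is then solved by one Fourier series.
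\end{abstract}

\maketitle

\section{Introduction}

A fluid whose density grows with depth oscillates when it is disturbed, and these oscillations are called internal waves. In a closed container, their response to periodic forcing is governed by a billiard whose two directions are set by the forcing frequency.

Let $\Omega\subset\R^2$ be a bounded, simply connected open set with smooth boundary. The stream function $u$ of the fluid solves the Poincar\'e problem
\begin{equation}\label{eq:waves}
(\partial_t^2\Delta+\partial_{x_2}^2)u=f(x)\cos\lambda t,\qquad u|_{t=0}=\partial_tu|_{t=0}=0,\qquad u|_{\partial\Omega}=0,
\end{equation}
where $0<\lambda<1$ and $f\in C^\infty(\overline\Omega;\R)$. Give $H^1_0(\Omega)$ the norm $\|\nabla u\|_{L^2}$, and give $H^{-1}(\Omega)$ the norm that makes the Dirichlet Laplacian $\Delta_\Omega:H_0^1(\Omega)\to H^{-1}(\Omega)$ unitary. The operator $P:=\partial_{x_2}^2\Delta_\Omega^{-1}$ on $H^{-1}(\Omega)$ satisfies $\langle P\Delta u,\Delta v\rangle_{H^{-1}}=\langle\partial_{x_2}u,\partial_{x_2}v\rangle_{L^2}$ for $u,v\in H^1_0(\Omega)$. So $P$ is self-adjoint and $0\le P\le1$. In terms of $w=\Delta u$, problem \eqref{eq:waves} reads
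\begin{equation}\label{eq:evolution}
(\partial_t^2+P)w=f\cos\lambda t,\qquad w|_{t=0}=\partial_tw|_{t=0}=0.
\end{equation}
Let $\mu_f$ be the spectral measure of $f$ for $P$. We prove the following result, which is \cite[Theorem 1]{CL}. The notion of $\lambda$-simplicity, the chess billiard map, its rotation number $\mathbf r(\lambda)$ and the Diophantine condition are recalled in \S\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Suppose that $\Omega$ is $\lambda$-simple.
\begin{enumerate}[label=(\alph*)]
\item If $\mathbf r(\lambda)$ is irrational, then $P-\lambda^2$ is injective on $H^{-1}(\Omega)$.
\item If $\mathbf r(\lambda)$ is Diophantine, then the solution of \eqref{eq:waves} satisfies
\[\sup_{t\in\R}\|u(t)\|_{H^1_0(\Omega)}<\infty.\]
\item If $\mathbf r(\lambda)$ is Diophantine, then $\mu_f([\lambda^2-\epsilon,\lambda^2+\epsilon])=O(\epsilon^N)$ for every $N\in\N$.
\end{enumerate}
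\end{theorem}

Li \cite{Li} proved (b) and (c) for compactly supported $f$ by microlocal methods. Colin de Verdi\`ere and Li \cite{CL} replaced those methods by the construction of a right inverse on smooth functions, and we follow that plan. In both papers the deepest step is quoted: the theorem of Herman \cite{Herman} and Yoccoz \cite{Yoccoz} that a smooth circle diffeomorphism with Diophantine rotation number is smoothly conjugate to a rotation.

The present proof is simpler in two ways. First, it does not quote that theorem, but proves it in \S\ref{sec:conj} by a short calculus argument. The main point is that high-order finite differences of the conjugacy, taken along closest returns, bound its Fourier coefficients directly. This gives all derivatives at once.

Second, the rest of the argument (\S\ref{sec:waves}) takes about a page. One explicit series replaces the two cohomological equations of \cite{CL} and the checks that their solutions are compatible. Part (a) needs neither a weighted estimate at the characteristic points nor unique ergodicity. A reader who accepts the Herman--Yoccoz theorem may skip \S\ref{sec:conj}.

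Besides standard analysis and continued fractions, we use only Denjoy's theorem and inequality, Whitney's theorem on even functions, and the Landau--Kolmogorov inequality. Each is stated where it is needed.

\subsection{Related works}
The reduction of the Dirichlet problem for the wave equation to a circle map is due to John \cite{John}, and part (a) goes back to \cite{John,Arnold}. Solvability of that problem was studied by Bourgin--Duffin \cite{BD} for rectangles, and later by Fokin \cite{Fokin}. For the spectrum of $P$ see Ralston \cite{Ralston}, and for the opposite regime, in which the billiard has attractors, see \cite{CS,DWZ}.

Section \ref{sec:conj} owes much to Yoccoz \cite{Yoccoz}, whose proof is surveyed in \cite{EFK}. Lemma \ref{lem:schwarz} is a sup-norm form of his estimate by Schwarzian derivatives. Lemma \ref{lem:alt} is a form of his relation between consecutive closest returns. We prove it by Lagrange interpolation at a single place on the circle, which avoids his pointwise bounds and his improved Denjoy inequality. The argument with exponents in Lemma \ref{lem:comp} is his; see also \cite{FK,KT}. From there Herman and Yoccoz reach $C^\infty$ by convexity inequalities and a bootstrap. We keep one convexity inequality and replace the bootstrap by the finite difference argument, which we have not found in the literature. Other approaches are due to Katznelson--Ornstein \cite{KO} and, in low regularity, Khanin--Teplinsky \cite{KT}. Unlike \cite{Herman,Yoccoz,KO,KT}, we do not treat maps of finite smoothness, which Theorem \ref{thm:main} does not require.

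\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric assumptions}
In the linear coordinates
\[
y_\pm:=\frac12\Big(\pm\frac{x_1}{\lambda}+\frac{x_2}{\sqrt{1-\lambda^2}}\Big)
\]
we have
\begin{equation}\label{eq:Plambda}
P(\lambda):=(P-\lambda^2)\Delta_\Omega=(1-\lambda^2)\partial_{x_2}^2-\lambda^2\partial_{x_1}^2=\partial_{y_+}\partial_{y_-}.
\end{equation}

\begin{definition}[\cite{DWZ}]
The domain $\Omega$ is \emph{$\lambda$-simple} if $y_+|_{\partial\Omega}$ and $y_-|_{\partial\Omega}$ are Morse functions with exactly two critical points each.
\end{definition}

Assume this, and let $\mathcal C_\pm$ be the set of critical points of $y_\pm|_{\partial\Omega}$. The sets $\mathcal C_+$ and $\mathcal C_-$ are disjoint, because $dy_+$ and $dy_-$ are linearly independent. A level line of $y_\pm$ meets $\partial\Omega$ at most twice, so it meets $\Omega$ in a single segment or not at all. Let $\gamma^\pm:\partial\Omega\to\partial\Omega$ exchange the endpoints of these segments and fix $\mathcal C_\pm$.

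Near a point of $\mathcal C_\pm$, the Morse lemma gives a coordinate $s$ on $\partial\Omega$ in which $y_\pm$ is a constant plus or minus $s^2$, and there $\gamma^\pm(s)=-s$. Elsewhere $y_\pm$ is itself a local coordinate. So $\gamma^\pm$ are smooth orientation reversing involutions. Whitney's theorem \cite{Whitney} says that a smooth even function of $s$ is a smooth function of $s^2$. Hence
\begin{equation}\label{eq:whitney}
V\in C^\infty(\partial\Omega),\ V\circ\gamma^\pm=V\quad\Longrightarrow\quad V=v(y_\pm)|_{\partial\Omega}\ \text{ for some }v\in C^\infty(\R).
\end{equation}
The \emph{chess billiard map} is $b:=\gamma^+\circ\gamma^-$.

\subsection{One-dimensional dynamics}
Identify $\partial\Omega$ with $\R/\Z$. For the rest of \S\ref{sec:prelim}, $b$ denotes a lift to $\R$, and it may be any smooth diffeomorphism with $b(x+1)=b(x)+1$. Its rotation number is $\alpha=\lim_{j\to\infty}b^j(x)/j$. For the chess billiard, $\mathbf r(\lambda):=\alpha\bmod 1$.

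\begin{definition}
The number $\alpha$ is \emph{Diophantine} if for some $c,\beta>0$,
\begin{equation}\label{eq:dioph}
|q\alpha-p|\ge cq^{-1-\beta}\qquad\text{for all }p\in\Z,\ q\in\N.
\end{equation}
\end{definition}

Let $\alpha$ be irrational, with convergents $p_n/q_n$, and put $\alpha_n:=q_n\alpha-p_n$. We use the standard facts
\begin{equation}\label{eq:cf}
|\alpha_{n+1}|<|\alpha_n|<1/q_{n+1},\qquad|\alpha_{n+2}|\le|\alpha_n|/2.
\end{equation}
Moreover, if $J\subset\R/\Z$ is a closed arc of length $|\alpha_n|$, then
\begin{equation}\label{eq:arcs}
\text{the arcs }J+j\alpha\quad
\begin{cases}
\text{have disjoint interiors for }0\le j<q_{n+1},\\
\text{cover }\R/\Z\text{ for }0\le j<2q_{n+1}.
\end{cases}
\end{equation}

Write $D=d/dx$ and $\|\cdot\|$ for the sup norm. Constants, including those in $O(\cdot)$, may depend on $b$ and on fixed parameters such as the order of a derivative. They never depend on $n$, on the iterate, or on the point.

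\begin{proposition}[Denjoy \cite{Denjoy}; see {\cite[Chapter VI]{Herman}}]\label{prop:denjoy}
If $\alpha$ is irrational, there is an increasing homeomorphism $\phi$ of $\R$ such that $\phi-\id$ is $1$-periodic and $b(\phi(\theta))=\phi(\theta+\alpha)$. Moreover,
\begin{equation}\label{eq:denjoy}
\|\log Db^{q_n}\|\le C.
\end{equation}
\end{proposition}

Define
\[
B_n:=b^{q_n}-p_n,\qquad d_n:=B_n-\id,\qquad M_n:=\|d_n\|,
\]
and let $I_n(x)$ be the closed interval with endpoints $x$ and $B_n(x)$. Since $B_n(\phi(\theta))=\phi(\theta+\alpha_n)$, the periodic function $d_n$ has the sign of $\alpha_n$, and
\begin{equation}\label{eq:mean}
\int_0^1d_n(\phi(\theta))\,d\theta=\alpha_n,\qquad|\alpha_n|\le M_n\to0.
\end{equation}
Since $b^j$ commutes with $B_n$, the mean value theorem gives
\begin{equation}\label{eq:mvt}
d_n(b^j(x))=Db^j(\xi)\,d_n(x)\qquad\text{for some }\xi\in I_n(x).
\end{equation}

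\subsection{Smooth conjugation}\label{sec:conj}
We now prove the following.

\begin{proposition}[Herman--Yoccoz]\label{prop:smooth}
If $\alpha$ is Diophantine, then $\phi$ is a smooth diffeomorphism.
\end{proposition}

The first lemma bounds all derivatives of the iterates in terms of their first derivatives.

\begin{lemma}\label{lem:schwarz}
Let $N\ge1$ and $L:=\big\|\sum_{0\le i<N}(Db^i)^2\big\|^{1/2}$. Then, with $C_r$ independent of $N$,
\[
|D^{r+1}b^j|\le C_rL^r\,Db^j\qquad\text{for }r\ge0,\ 0\le j\le N.
\]
\end{lemma}

\begin{proof}
Put $\eta_j:=D\log Db^j$. By the Leibniz rule applied to $D^2b^j=\eta_jDb^j$, it is enough to show that $\|D^r\eta_j\|\le CL^{r+1}$ for all $r\ge0$ and $j\le N$. The chain rule for the Schwarzian derivative $S:=D\eta_1-\frac12\eta_1^2$ of $b$ reads
\begin{equation}\label{eq:schwarz}
D\eta_j-\tfrac12\eta_j^2=\sum_{0\le i<j}(S\circ b^i)(Db^i)^2.
\end{equation}
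Where the periodic function $|\eta_j|$ is largest we have $D\eta_j=0$. Hence $\|\eta_j\|^2\le2\|S\|L^2$, which is the case $r=0$.

Suppose the bound holds up to order $r$. Then $|D^{s+1}b^i|\le CL^sDb^i\le CL^{s+1}$ for $s\le r$ and $i<N$. So the $r$-th derivative of the $i$-th term in \eqref{eq:schwarz} is at most $CL^r(Db^i)^2$ in absolute value, and these bounds add up to at most $CL^{r+2}$. Also $|D^r(\eta_j^2)|\le CL^{r+2}$. Thus $\|D^{r+1}\eta_j\|\le CL^{r+2}$.
\end{proof}

Next, $d_{n+1}$ is either almost proportional to $d_n$ or very small.

\begin{lemma}\label{lem:alt}
Let $\alpha$ be irrational and $A\ge1$. There is $C_0$ such that for each large $n$ at least one of the following holds:
\[
\textup{(i)}\quad\Big\|\log\frac{d_{n+1}}{\alpha_{n+1}}-\log\frac{d_n}{\alpha_n}\Big\|\le C_0M_n^{1/2};\qquad\qquad\textup{(ii)}\quad M_{n+1}\le M_n^A.
\]
\end{lemma}

\begin{proof}
Fix an integer $K\ge2A$, and take $N=Kq_{n+1}$ in Lemma \ref{lem:schwarz}. Let $x_0$ be a point where $|d_n|$ is smallest, and put
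\[
I:=I_n(x_0),\qquad m:=|I|=\min|d_n|,\qquad\delta:=M_n^{1/2},\qquad\rho:=d_{n+1}/d_n.
\]

\noindent
1. For any $x$, the lengths of the intervals $b^iI_n(x)$, $0\le i<N$, are at most $M_n$, and by \eqref{eq:arcs} their sum is at most $K$. As $\log Db$ is Lipschitz, it follows that $\log Db^i$ varies by at most $C$ on $I_n(x)$. So $m\,Db^i(x)\le C|b^iI_n(x)|$. Squaring and summing over $i$ gives
\begin{equation}\label{eq:Lm}
Lm\le C\delta.
\end{equation}

\noindent
2. By \eqref{eq:denjoy}, the consecutive intervals $B_n^lI$, $-1\le l\le K$, have lengths comparable to $m$. For $x\in I$, both $B_n(x)$ and $B_{n+1}(x)$ lie in $B_n^{-1}I\cup I\cup B_nI$, because $|\alpha_{n+1}|<|\alpha_n|$. So $|d_n|+|d_{n+1}|\le Cm$ on $I$. By \eqref{eq:mvt}, for $x\in I$ we have $\rho(b^j(x))/\rho(x)=Db^j(\xi)/Db^j(\xi')$ with $|\xi-\xi'|\le Cm$. Lemma \ref{lem:schwarz} gives $|D\log Db^j|\le CL$, so \eqref{eq:Lm} yields
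\begin{equation}\label{eq:transport}
\rho(b^j(x))=(1+O(\delta))\rho(x)\qquad\text{for }x\in I,\ 0\le j\le N.
\end{equation}

\noindent
3. Let $\rho_0:=\rho(x_0)$, so that $|\rho_0|\le C$, and let $h:=d_{n+1}-\rho_0d_n$. The points $x_l:=B_n^l(x_0)$, $0\le l\le K$, have mutual distances comparable to $m$. By \eqref{eq:transport} with $j=lq_n$, we have $|h(x_l)|\le C\delta|\rho_0|m$. By Lemma \ref{lem:schwarz} and \eqref{eq:denjoy}, we have $\|D^{K+1}h\|\le CL^K$. Lagrange's interpolation formula with remainder now gives
\[
\max_I|h|\le C\max_l|h(x_l)|+Cm^{K+1}\|D^{K+1}h\|\le Cm\,(\delta|\rho_0|+\delta^K).
\]
Since $|d_n|\ge m$, we obtain on $I$
\begin{equation}\label{eq:rho}
\rho=(1+O(\delta))\rho_0+O(\delta^K).
\end{equation}
By \eqref{eq:arcs} the intervals $b^jI$, $0\le j\le N$, cover the circle. So \eqref{eq:transport} extends \eqref{eq:rho} to all of $\R$.

If $|\rho_0|\le\delta^{K-1}$, then $M_{n+1}\le C\delta^{K-1}M_n=CM_n^{(K+1)/2}$, which gives (ii) for large $n$. Otherwise $d_{n+1}=(1+O(\delta))\rho_0d_n$. Integrating as in \eqref{eq:mean} gives $\alpha_{n+1}=(1+O(\delta))\rho_0\alpha_n$, and dividing the two relations gives (i).
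\end{proof}

The Diophantine condition rules out the second alternative.

\begin{lemma}\label{lem:comp}
If $\alpha$ is Diophantine, then $C^{-1}\le d_n/\alpha_n\le C$ for all $n$.
\end{lemma}

\begin{proof}
Put $\tau:=2+\beta$. By \eqref{eq:dioph} and \eqref{eq:cf}, $|\alpha_{n+1}|\ge|\alpha_n|^\tau$ for large $n$. Apply Lemma \ref{lem:alt} with $A=2\tau$. In both cases $M_{n+1}/M_n\le|\alpha_{n+1}/\alpha_n|+o(1)$. So $M_{n+2}\le\frac23M_n$ for large $n$, and $\sum M_n^{1/2}<\infty$. It therefore suffices to show that (i) holds for all large $n$.

Define $\widetilde M_n$ and $\kappa_n$ by
\[
\widetilde M_n:=M_n\exp\Big(C_0\sum_{i\ge n}M_i^{1/2}\Big)=|\alpha_n|^{\kappa_n}.
\]
By \eqref{eq:mean}, $0<\kappa_n\le1$ for large $n$. In case (i),
\[
\widetilde M_{n+1}\le\widetilde M_n|\alpha_{n+1}/\alpha_n|\le|\alpha_{n+1}|^{\kappa_n},\qquad\text{so }\kappa_{n+1}\ge\kappa_n.
\]
In case (ii),
\[
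\widetilde M_{n+1}\le\widetilde M_n^{2\tau}\le|\alpha_{n+1}|^{2\kappa_n},\qquad\text{so }\kappa_{n+1}\ge2\kappa_n.
\]
Since $\kappa_n\le1$, case (ii) occurs only finitely often.
\end{proof}

We can now estimate the Fourier coefficients of $\phi-\id$. The idea is that $d_n$ oscillates at frequencies at most $q_n^{2/3}$, while differences with step $\alpha_n$ detect every frequency between $q_n/2$ and $q_{n+1}/2$.

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
1. Letting $n\to\infty$ in \eqref{eq:mvt} and using Lemma \ref{lem:comp}, we get $Db^j\le C$ for all $j\ge0$. So Lemma \ref{lem:schwarz} with $N=q_n$ gives $\|D^Rd_n\|\le Cq_n^{R/2}$ for each $R\ge2$. Also $\|d_n\|\le C|\alpha_n|$. The Landau--Kolmogorov inequality $\|D^rv\|\le C\|v\|^{1-r/R}\|D^Rv\|^{r/R}$, $0\le r\le R$, gives
\begin{equation}\label{eq:freq}
\|D^rd_n\|\le C|\alpha_n|\big(|\alpha_n|^{-1/R}q_n^{1/2}\big)^r\le C|\alpha_n|\Lambda^r,\qquad\Lambda:=q_n^{2/3},
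\end{equation}
for every $r\ge0$. Here we took $R\ge\max(r,6+6\beta)$ and used \eqref{eq:dioph}.

\noindent
2. For smooth periodic $v$, put $\|v\|_s:=\max_{0\le r\le s}\Lambda^{-r}\|D^rv\|$ and
\[
Tv:=v\circ B_n-v=d_n\int_0^1(Dv)\circ(\id+td_n)\,dt.
\]
By \eqref{eq:freq}, $\|d_n\|_s\le C|\alpha_n|$. Since $|\alpha_n|\Lambda\le1$, the $r$-th derivative of $\id+td_n$ is $O(\Lambda^{r-1})$ for $r\ge1$. The chain and Leibniz rules then give $\|Tv\|_s\le C|\alpha_n|\Lambda\|v\|_{s+1}$. Applying this $K$ times, for any fixed $K\ge1$,
\begin{equation}\label{eq:diff}
\|T^Kd_n\|\le C|\alpha_n|^{K+1}\Lambda^K.
\end{equation}

\noindent
3. Let $\psi:=\phi-\id$. Since $B_n(\phi(\theta))=\phi(\theta+\alpha_n)$, the function $(T^Kd_n)\circ\phi$ is the $(K+1)$-st difference of $\psi$ with step $\alpha_n$. Its $k$-th Fourier coefficient is therefore $(e^{2\pi ik\alpha_n}-1)^{K+1}\widehat\psi(k)$. Given $k\neq0$, choose $n$ with $q_n\le2|k|<q_{n+1}$. Then $|k\alpha_n|<\frac12$, so $|e^{2\pi ik\alpha_n}-1|\ge4|k\alpha_n|$. Now \eqref{eq:diff} gives
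\[
|\widehat\psi(k)|\le C\Lambda^K|k|^{-K-1}\le C|k|^{-K/3}.
\]
As $K$ is arbitrary, $\phi$ is smooth. Finally, $D\phi=\lim_n(d_n\circ\phi)/\alpha_n\ge C^{-1}$ by Lemma \ref{lem:comp}.
\end{proof}

\section{Internal waves in the ergodic case}\label{sec:waves}

From now on $\Omega$ is $\lambda$-simple and $b=\gamma^+\circ\gamma^-$ acts on $\partial\Omega$.

\subsection{Injectivity}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By \eqref{eq:Plambda}, we must show that $u\in H^1_0(\Omega)$ and $\partial_{y_+}\partial_{y_-}u=0$ imply $u=0$. The level sets of $y_\pm$ in $\Omega$ are connected. So $\partial_{y_+}u$ is a function of $y_+$ alone, and subtracting a primitive of it from $u$ leaves a function of $y_-$ alone. Thus
\[
u=u_+(y_+)+u_-(y_-),
\]
where $u_\pm$ is locally $H^1$, hence continuous, on the open interval $y_\pm(\Omega)$.

This interval contains $y_\pm(\partial\Omega\setminus\mathcal C_\pm)$, so $U_\pm:=u_\pm(y_\pm)$ is continuous on $\partial\Omega\setminus\mathcal C_\pm$. As $u$ has zero trace, $U_+=-U_-$ wherever both are defined. Since $\mathcal C_+\cap\mathcal C_-=\emptyset$, the functions $U_+$ and $-U_-$ glue to a continuous function $U$ on all of $\partial\Omega$. It is invariant under $\gamma^+$ and $\gamma^-$, hence under $b$. The orbits of $b$ are dense by Proposition \ref{prop:denjoy}, so $U$ is constant. Then $u_+$ and $-u_-$ equal that constant, and $u=0$.
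\end{proof}

\subsection{Bounded energy}
Parts (b) and (c) both follow from the smooth solvability of the stationary problem, as in \cite{CL}.

\begin{proposition}\label{prop:solve}
If $\mathbf r(\lambda)$ is Diophantine, then for every $f\in C^\infty(\overline\Omega)$ there is $u\in C^\infty(\overline\Omega)$ with $P(\lambda)u=f$ and $u|_{\partial\Omega}=0$.
\end{proposition}

\begin{proof}
1. By Proposition \ref{prop:smooth}, $\partial\Omega$ has a smooth coordinate $\theta\in\R/\Z$ in which $b(\theta)=\theta+\alpha$. Put the origin at a fixed point of $\gamma^+$. From $\gamma^+\circ b=\gamma^-=b^{-1}\circ\gamma^+$ we get $\gamma^+(j\alpha)=-j\alpha$ for all $j$. By density,
\[
\gamma^+(\theta)=-\theta,\qquad\gamma^-(\theta)=-\theta-\alpha.
\]

\noindent
2. Extend $f$ smoothly to $\R^2$ and integrate once in $y_+$ and once in $y_-$. This gives $u_0\in C^\infty(\R^2)$ with $P(\lambda)u_0=f$ in $\Omega$. Let $\sum_{k\ge1}s_k\sin2\pi k\theta$ be the odd part of $u_0|_{\partial\Omega}$, and set
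\[
V_-(\theta):=-\sum_{k\ge1}\frac{s_k}{\sin\pi k\alpha}\cos(2\pi k\theta+\pi k\alpha),\qquad V_+:=u_0|_{\partial\Omega}-V_-.
\]
The $s_k$ decay rapidly and $|\sin\pi k\alpha|\ge2ck^{-1-\beta}$ by \eqref{eq:dioph}, so $V_\pm$ are smooth. Each term of $V_-$ is invariant under $\gamma^-$. The odd part of $V_-$ is $\sum s_k\sin2\pi k\theta$, so $V_+$ is even, that is, invariant under $\gamma^+$. By \eqref{eq:whitney}, $V_\pm=v_\pm(y_\pm)|_{\partial\Omega}$ with $v_\pm$ smooth. Take $u:=u_0-v_+(y_+)-v_-(y_-)$.
\end{proof}

In Proposition \ref{prop:solve}, the function $g=\Delta u$ is again in $C^\infty(\overline\Omega)$, and $f=(P-\lambda^2)g$. By iteration, for every $N\in\N$,
\begin{equation}\label{eq:range}
f=(P-\lambda^2)^Ng_N\qquad\text{with }g_N\in C^\infty(\overline\Omega)\subset H^{-1}(\Omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By \eqref{eq:range}, the unique solution of \eqref{eq:evolution} is
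\[
w(t)=\big(\cos\lambda t-\cos(t\sqrt P)\big)g_1.
\]
Hence $\|u(t)\|_{H^1_0}=\|w(t)\|_{H^{-1}}\le2\|g_1\|_{H^{-1}}$ for all $t$.
\end{proof}

\subsection{The spectral measure near $\lambda^2$}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Let $E:=[\lambda^2-\epsilon,\lambda^2+\epsilon]$. By \eqref{eq:range} and the spectral theorem,
\[
\mu_f(E)=\big\|\mathbf 1_E(P)(P-\lambda^2)^Ng_N\big\|_{H^{-1}}^2\le\epsilon^{2N}\|g_N\|_{H^{-1}}^2.\qedhere
\]
\end{proof}

\end{document}
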